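\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cov}{\operatorname{cov}}

\title{A second moment proof of the line covering theorem for plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Asgarli, Dassarma, Ghioca, MacLean, and Stokdyk: for fixed $d\geq2$, the rational points of a geometrically irreducible reflexive plane curve of degree $d$ over $\mathbb{F}_q$ lie on a union of $\left(\frac1d+o(1)\right)q$ rational lines. The argument consists of the Lang--Weil estimate, applied to the curve and two auxiliary varieties, followed by a greedy choice of lines that keeps one sum of squares small. It needs no monodromy groups, no Chebotarev density theorem, and no hypergraph covering theorem. It works for every geometrically irreducible curve with a simple tangent, including in characteristic two.
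\end{abstract}

\maketitle

\section{Introduction}

Consider a projective plane curve $C$ of degree $d\geq2$ that is defined and irreducible over $\Fq$. Asgarli, Dassarma, Ghioca, MacLean, and Stokdyk~\cite{ADGMS} recently studied the following problem.

\begin{question}
How many $\Fq$-lines are needed to cover $C(\Fq)$?
\end{question}

As in their paper, $\cov(C)$ denotes the answer. When $C$ is geometrically irreducible, it has $q+O_d(\sqrt q)$ rational points, no more than $d$ of which are collinear. Thus $\cov(C)\geq q/d-O_d(\sqrt q)$. They showed that this is the correct asymptotic value if $C$ is \emph{reflexive}, that is, if the Gauss map from $C$ to its dual curve is separable.

For a line $L$ over $\overline{\Fq}$, let $L\cdot C$ be the sum of the points of $L\cap C$, counted with their intersection multiplicities. We call $L$ a \emph{simple tangent} if
\[
L\cdot C=2Q+R_1+\cdots+R_{d-2},
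\]
where $Q,R_1,\ldots,R_{d-2}$ are distinct smooth points of $C$. It is classical that a general tangent of a reflexive curve is simple; see \cite[Section~2, especially Proposition~2.1]{Ent21}. We use reflexivity only through this fact.

The purpose of this note is to give a simpler proof of the result below, whose reflexive case is \cite[Theorem~1.2]{ADGMS}.

\begin{theorem}\label{thm:main}
For all $d\geq2$ and $\varepsilon>0$ there is a number $M_{d,\varepsilon}$ with this property. Suppose that $q>M_{d,\varepsilon}$ and that $C\subset\bP^2$ is an $\Fq$-irreducible curve of degree $d$. When $C$ is geometrically irreducible, suppose also that it is reflexive or, more generally, that it has a simple tangent. Then
\[
\cov(C)\leq\left(\frac1d+\varepsilon\right)q.
\]
\end{theorem}

\begin{remark}
The extra generality concerns characteristic two. In odd characteristic, having a simple tangent is equivalent to being reflexive, while in characteristic two there are no reflexive curves \cite[Section~2]{Ent21}. On the other hand, in every characteristic $y=0$ is a simple tangent of $y=x^2h(x)$ whenever $h$ is squarefree of degree $d-2$ and $h(0)\neq0$. Some hypothesis on the curve is necessary, by \cite[Proposition~4.1]{ADGMS}.
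\end{remark}

Call a line \emph{split} if it contains $d$ distinct points of $C(\Fq)$. We keep the plan of~\cite{ADGMS}: show that the split lines are spread evenly over $C(\Fq)$, and then select an efficient family of them. There, the split lines are counted through each point separately. This requires computing the monodromy of projection from the generic point of $C$, specializing it, bounding the exceptional points by a constructibility argument over $\mathbb Z$, and applying Entin's Chebotarev theorem~\cite{Ent21}. The selection is made by the Pippenger--Spencer theorem~\cite{PS89}.

Both steps become easier if evenness is measured in mean square. For the first step, we then only have to count split lines, and pairs of split lines meeting on $C$. These are parametrized by a surface and a threefold, which we show to be irreducible by finding a smooth fixed point for each transposition (Section~\ref{sec:sections}). For the second step, we pick split lines one at a time. An averaging argument shows that some choice barely increases the mean square deviation, and this keeps the supply of lines from running out (Section~\ref{sec:proof}). Apart from standard facts about varieties and tangent lines, the only result we quote is the Lang--Weil estimate.

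Several of the ideas have earlier sources. The irreducibility of our surface amounts to the known theorem that line sections have monodromy group $S_d$, due to Harris~\cite{Har80} in characteristic zero, to Ballico and Hefez~\cite{BH86} and Rathmann~\cite{Rat87} for reflexive curves, and proved for all curves with a simple tangent in \cite[Theorem~2]{Ent21}. We include a direct proof, which takes from these works the use of $C\times C$ and of a simple tangent. A simple tangent that is transverse at a marked point, which we need for the threefold, is also the key to \cite[Lemma~2.3]{ADGMS}. Split lines were counted earlier by Diem~\cite{Die12} and by Makhul, Schicho, and Gallet~\cite{MSG20}, and combining a variance computation with Lang--Weil is a familiar device; see, for example, Poonen and Slavov~\cite{PS22}. Finally, our selection procedure is a deterministic version of the random greedy matching process analyzed by Spencer~\cite{Spe95}, R\"odl and Thoma~\cite{RT96}, and Bennett and Bohman~\cite{BB19}.

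\section{Varieties of ordered line sections}\label{sec:sections}

Throughout this section, $C$ is a geometrically irreducible plane curve of degree $d\geq3$ over $\Fq$ that has a simple tangent. Points and irreducible components are taken over $\overline{\Fq}$ unless stated otherwise. Our goal is Proposition~\ref{prop:variance}, which we will deduce from the following estimate \cite[Theorem~1]{LW54}.

\begin{theorem}[Lang--Weil]\label{thm:LW}
If $Z\subset\bP^N$ is a geometrically irreducible closed subvariety of dimension $r$ and degree at most $\Delta$, defined over $\Fq$, then
\[
|Z(\Fq)|=q^r+O_{N,\Delta}(q^{r-1/2}).
\]
\end{theorem}

Define
\[
W=\{(L,P_1,\ldots,P_d)\in(\bP^2)^\vee\times(\bP^2)^d: L\cdot C=P_1+\cdots+P_d\}.
\]
Let $\pi\colon W\to C$ be the projection to $P_1$, and put
\[
Y=W\times_CW=\{(w,w')\in W\times W:\pi(w)=\pi(w')\}.
\]
To obtain equations, let $F$ be a form defining $C$, and let $\ell$ and $u$ be the coefficient vectors of $L$ and of a variable line. The two lines meet at the cross product $\ell\times u$. Factoring $F|_L$ shows that $L\cdot C=P_1+\cdots+P_d$ exactly when $F(\ell\times u)$ and $\prod_i(u\cdot P_i)$ are proportional as forms in $u$, a condition expressed by $2\times2$ minors. Hence, in their Segre embeddings, $W$ and $Y$ are closed sets cut out by $O_d(1)$ equations of degree $O_d(1)$ over $\Fq$. By B\'ezout's inequality, both have degree $O_d(1)$.

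The group $S_d$ acts on $W$ by permuting the $P_i$. With $S_{d-1}$ denoting the permutations of $\{2,\ldots,d\}$, the group $S_{d-1}\times S_{d-1}$ acts on $Y$. Since a smooth point lies on only one irreducible component, \emph{an automorphism that fixes a smooth point preserves the component through it}. Lemma~\ref{lem:smooth} supplies the smooth points, and Lemmas~\ref{lem:W} and~\ref{lem:Y} apply this principle.

\begin{lemma}\label{lem:smooth}
Let $w=(L,P_1,\ldots,P_d)\in W$, where $L$ is a simple tangent. Then $W$ is smooth of dimension two at $w$. If $P_1$ is not the point of tangency, then $Y$ is smooth of dimension three at $(w,w)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove both claims when $P_2=P_3$. Choose affine coordinates in which $L$ is the line $y=0$, each $P_i$ is a finite point $(\xi_i,0)$, and the tangent at $P_1$ is not vertical. If $f(x,y)=0$ is the equation of $C$, then $f_y$ is nonzero at $P_1$ and at $P_2$.

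Write nearby lines as $y=ax+b$ and their marked points as $(x_i,ax_i+b)$. This identifies a neighborhood of $w$ in $W$ with the set of $(a,b,c,x_1,\ldots,x_d)$ such that $c\neq0$ and
\[
f(T,aT+b)=c\prod_{i=1}^d(T-x_i)
\]
as polynomials in $T$. These are $d+1$ equations in $d+3$ unknowns, so $\dim_wW\geq2$. Differentiating, we see that a tangent vector $(\dot a,\dot b,\dot c,\dot x_1,\ldots,\dot x_d)$ at $w$ satisfies
\[
(\dot aT+\dot b)f_y(T,0)
=\left(\dot c-c\sum_{i=1}^d\frac{\dot x_i}{T-\xi_i}\right)\prod_{i=1}^d(T-\xi_i).
\]
Suppose that $\dot x_1=\dot x_2=0$. The right side then vanishes at $\xi_1$ and at the double root $\xi_2=\xi_3$, so $\dot a=\dot b=0$. The expression in large parentheses is therefore zero. As $\xi_3,\ldots,\xi_d$ are distinct, $\dot c$ and all the $\dot x_i$ vanish.

Thus $(\dot x_1,\dot x_2)$ determines the tangent vector, and $W$ is smooth of dimension two at $w$, with local coordinates $x_1,x_2$. In particular, the differential of $\pi$ at $w$ is nonzero. Since $C$ is smooth at $P_1$, the map $\pi$ is smooth of relative dimension one at $w$, which gives the claim about $Y$.
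\end{proof}

\begin{lemma}\label{lem:W}
The variety $W$ is irreducible of dimension two.
\end{lemma}

\begin{proof}
The projection $W\to(\bP^2)^\vee$ is surjective, and its fibers are the $S_d$-orbits. Since $W$ is projective, some component $Z$ maps onto $(\bP^2)^\vee$. This component is a surface that meets every orbit, so it is enough to show that each transposition $(i\,j)$ preserves it.

Consider the map $(P_i,P_j)\colon Z\to C\times C$. If $P_i$ and $P_j$ are smooth points, they determine $L$: it is their chord, or their tangent when they coincide. As some line avoids the singular points of $C$, the map has a finite nonempty fiber. Its image is thus closed of dimension two, and so equals the irreducible surface $C\times C$.

Let $Q$ be the point of tangency of a simple tangent. By surjectivity, there is a point $w_{ij}\in Z$ with $P_i=P_j=Q$, and its line must be that simple tangent. This point is fixed by $(i\,j)$ and is smooth on $W$ by Lemma~\ref{lem:smooth}. Hence $(i\,j)$ preserves $Z$.
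\end{proof}

\begin{lemma}\label{lem:Y}
The variety $Y$ is irreducible of dimension three.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}, the diagonal $\{(w,w):w\in W\}$ lies in some component $Z$ of $Y$. In particular, $Z$ contains $(w_{ij},w_{ij})$ for all $2\leq i<j\leq d$, where $w_{ij}$ is as in the preceding proof. By Lemma~\ref{lem:smooth}, $Y$ is smooth of dimension three at this point, which is fixed by the transposition $(i\,j)$ in either factor of $S_{d-1}\times S_{d-1}$. So $\dim Z=3$, and the whole group preserves $Z$.

Let $B$ be the variety of triples $(P,L,L')$ in which $L$ and $L'$ are lines through $P\in C$. It is a $\bP^1\times\bP^1$-bundle over $C$, hence irreducible of dimension three. The fibers of the projection $Y\to B$ are the orbits of $S_{d-1}\times S_{d-1}$. They are finite, so the projective threefold $Z$ maps onto $B$. Thus $Z$ meets every orbit, and $Z=Y$.
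\end{proof}

For $P\in C(\Fq)$, let $\sigma(P)$ be the number of split lines through $P$. The rational points of $W$ and $Y$ give the first two moments of $\sigma$.

\begin{proposition}\label{prop:variance}
We have
\[
\sum_{P\in C(\Fq)}\left(\sigma(P)-\frac{q}{(d-1)!}\right)^2=O_d(q^{5/2}).
\]
\end{proposition}

\begin{proof}
Call a point of $W(\Fq)$ \emph{degenerate} if two of its $P_i$ coincide. Its line is then tangent to $C$ at a smooth rational point or passes through one of the $O_d(1)$ singular points, so there are $O_d(q)$ degenerate points. Each fiber of $\pi$ has at most $(d-1)!\,(q+1)$ rational points, so $O_d(q^2)$ pairs in $Y(\Fq)$ have a degenerate entry.

The number of nondegenerate points of $W(\Fq)$ above $P$ is $\rho(P)=(d-1)!\,\sigma(P)$. Theorem~\ref{thm:LW}, applied to $C$, $W$, and $Y$, therefore gives
\[
\sum_P1=q+O_d(q^{1/2}),\qquad
\sum_P\rho(P)=q^2+O_d(q^{3/2}),\qquad
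\sum_P\rho(P)^2=q^3+O_d(q^{5/2}).
\]
On expanding $\sum_P(\rho(P)-q)^2$, the main terms cancel and $O_d(q^{5/2})$ remains.
\end{proof}

Proposition~\ref{prop:variance} is weaker than the pointwise estimate of \cite[Proposition~2.5]{ADGMS}, but it is all that the covering problem requires.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We start with a single step of the greedy procedure. A hypergraph is \emph{$d$-uniform} if each edge has $d$ vertices, and \emph{linear} if distinct edges share at most one vertex. For an edge $e$ of $H$, let $H-e$ be obtained by deleting the vertices of $e$ and all edges that meet $e$. For a real number $D$, put
\[
\Phi(H,D)=\sum_{v\in V(H)}(\deg v-D)^2.
\]

\begin{lemma}\label{lem:greedy}
Let $H$ be a linear $d$-uniform hypergraph with $n$ vertices and at least one edge. Let $0<D\leq n$, and set $D'=\left(1-\frac{d(d-1)}{n}\right)D$. Then some edge $e$ satisfies
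\[
\Phi(H-e,D')\leq\left(1+\frac{2d}{D}\right)\Phi(H,D)+d^4n.
\]
\end{lemma}

\begin{proof}
Write $\delta_v=\deg v-D$, $s=\sum_v|\delta_v|$, and $\lambda=D-D'=d(d-1)D/n$. Let $A_v$ be the set of vertices other than $v$ that share an edge with $v$. By linearity, $|A_v|=(d-1)(D+\delta_v)$.

Choose $e$ uniformly among the $m$ edges of $H$, and let $X_v=|A_v\cap e|$ have mean $\mu_v\in[0,d]$. Again by linearity, a vertex $v\notin e$ loses exactly $X_v$ edges in passing to $H-e$. Hence $\Phi(H-e,D')\leq\sum_{v\in V(H)}(\delta_v-X_v+\lambda)^2$. Since $|X_v-\lambda|\leq d^2$, we obtain
\begin{equation}\label{eq:mean}
\mathbb E\,\Phi(H-e,D')\leq\Phi(H,D)-2\sum_v\delta_v(\mu_v-\lambda)+d^4n.
\end{equation}

To estimate $\mu_v$, combine $m\mu_v=\sum_{u\in A_v}\deg u$ with $md=\sum_u\deg u$ to get
\[
\sum_u(D+\delta_u)\bigl(\mu_v-d\,\mathbf 1_{A_v}(u)\bigr)=0.
\]
The second factor lies in $[-d,d]$, so $D\,\bigl|n\mu_v-d|A_v|\bigr|\leq ds$. Dividing by $nD$ and substituting the value of $|A_v|$ gives
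\[
\left|\mu_v-\lambda-\frac{d(d-1)}{n}\,\delta_v\right|\leq\frac{ds}{nD}.
\]
As $\delta_v^2\geq0$, it follows that $\delta_v(\mu_v-\lambda)\geq-ds|\delta_v|/(nD)$. By Cauchy--Schwarz, $s^2\leq n\,\Phi(H,D)$, and so
\[
\sum_v\delta_v(\mu_v-\lambda)\geq-\frac{ds^2}{nD}\geq-\frac dD\,\Phi(H,D).
\]
By~\eqref{eq:mean}, the desired inequality holds on average, and hence for some $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, $q$ is large in terms of $d$ and $\varepsilon$. If $C$ has several geometric components, Frobenius permutes them transitively, so each rational point lies on all of them. B\'ezout's theorem then gives $\cov(C)\leq|C(\Fq)|\leq d^2$, which suffices. Otherwise $C$ has $n_0=q+O_d(\sqrt q)$ rational points. If $d=2$, joining them in pairs gives $\cov(C)\leq\lceil n_0/2\rceil$, which also suffices. We are left with the setting of Section~\ref{sec:sections}.

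Let $H_0$ be the linear $d$-uniform hypergraph on $C(\Fq)$ whose edges are cut out by the split lines, and let $D_0=q/(d-1)!$. Then $D_0\leq n_0\leq2q$, and $\Phi(H_0,D_0)=O_d(q^{5/2})$ by Proposition~\ref{prop:variance}.

As long as $H_i$ has an edge and has $n_i\geq\varepsilon q/2$ vertices, use Lemma~\ref{lem:greedy} to pass from $(H_i,D_i)$ to $(H_{i+1},D_{i+1})=(H_i-e,D_i')$. Thus $n_{i+1}=n_i-d$. At each step $n_i\geq d^3$, so the inequality $(1-x)^d\leq1-dx+\binom d2x^2$ for $x=d/n_i$ yields the first of the bounds
\[
\left(\frac{n_{i+1}}{n_i}\right)^d\leq1-\frac{d(d-1)}{n_i}\leq\frac{n_{i+1}}{n_i}.
\]
By induction,
\begin{equation}\label{eq:D}
D_0\left(\frac{n_i}{n_0}\right)^d\leq D_i\leq n_i,
\end{equation}
so the lemma does apply at each step. The procedure stops after $t\leq n_0/d\leq q$ steps.

Suppose that $n_t\geq\varepsilon q/2$, so that $H_t$ has no edges. By~\eqref{eq:D}, we have $D_i\geq\alpha q$ for all $i\leq t$, where $\alpha=(\varepsilon/4)^d/(d-1)!$. Iterating the bound of Lemma~\ref{lem:greedy} gives
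\[
\frac{\varepsilon\alpha^2}{2}\,q^3\leq n_tD_t^2=\Phi(H_t,D_t)
\leq\left(1+\frac{2d}{\alpha q}\right)^{q}\bigl(\Phi(H_0,D_0)+2d^4q^2\bigr).
\]
The first factor on the right is at most $\exp(2d/\alpha)$, so the right side is $O_{d,\varepsilon}(q^{5/2})$. This is a contradiction for large $q$.

Hence $n_t<\varepsilon q/2$. Taking the $t$ chosen split lines, together with one $\Fq$-line through each remaining point, we conclude that
\[
\cov(C)\leq t+n_t\leq\frac{n_0}{d}+\frac{\varepsilon q}{2}\leq\left(\frac1d+\varepsilon\right)q.\qedhere
\]
\end{proof}

\end{document}
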